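\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Lat}{\mathsf{Lat}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Euc}{\mathsf{Euc}}
\newcommand{\EFT}{\textup{-}\mathsf{EFT}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A short construction of Chern characters for field theories]
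{A short construction of Chern characters for supersymmetric field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans proved that invariant functions on a moduli space of super circles or super tori in a manifold surject onto its complexified K-theory or its cohomology with coefficients in weak modular forms, respectively. This attaches cohomology classes to $1|1$- and $2|1$-dimensional Euclidean field theories. We give a short proof that treats both dimensions at once. It rests on one identity: after division by the square root of the volume, the projection from a super torus to the odd line carries super translations to translations. The theorem then follows from a first-order Taylor expansion and the theorems of Stokes and de~Rham.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $M$ be a smooth manifold and let $d\in\{1,2\}$. Stolz and Teichner conjecture that the objects of their category $d|1\EFT(M)$ of Euclidean field theories represent classes in the K-theory of $M$ when $d=1$, and in $\mathrm{TMF}(M)$ when $d=2$ \cite[\S1.5--1.6]{ST11}. Berwick-Evans~\cite{BE} constructed candidates for the Chern characters of these classes. He evaluates a field theory on a moduli space $\cL_0^{d|1}(M)$ of super circles or super tori with a nearly constant map to~$M$. This space carries an action of a super Lie group $\Euc_{d|1}$; the definitions are recalled in~\S\ref{sec:moduli}. We give a new proof of his main result.

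\begin{thm}[{\cite[Theorem~1.1]{BE}}]\label{thm}
Each $\Euc_{d|1}$-invariant function on $\cL_0^{d|1}(M)$ determines a cocycle. Its class has coefficients in $\CC[\beta,\beta^{-1}]$ if $d=1$ and in the ring $\MF$ of weak modular forms if $d=2$, and every class arises in this way. Field theories restrict to invariant functions, so there are maps
\begin{align*}
1|1\EFT(M)&\xrightarrow{\ \mathrm{restr}\ } C^\infty(\cL_0^{1|1}(M))^{\Euc_{1|1}}
\overset{\mathrm{cocycle}}{\twoheadrightarrow}\rH(M;\CC[\beta,\beta^{-1}]),\\
2|1\EFT(M)&\xrightarrow{\ \mathrm{restr}\ } C^\infty(\cL_0^{2|1}(M))^{\Euc_{2|1}}
\overset{\mathrm{cocycle}}{\twoheadrightarrow}\rH(M;\MF).
\end{align*}
\end{thm}

Here $\MF=\bigoplus_k\MF_k$, where $\MF_k$ is the space of holomorphic functions on the upper half plane~$\HH$ that transform with weight $k$ under $\SL_2(\Z)$, with no condition at the cusp. Both $\beta^k$ and $\MF_k$ lie in degree~$-2k$, and $\rH$ denotes cohomology in total degree zero. Thus a form of degree $2k$ has coefficients of weight~$k$, as in \cite[\S3.4]{BE}.

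\subsection{Cocycles from the odd line}

Closed even forms on $M$ are the functions on $\Map(\R^{0|1},M)$ that are invariant under the translations and the reflection of the odd line~$\R^{0|1}$ \cite{HKST}. The standard super circle $\R^{1|1}/\Z$ projects to the odd line, and its isometries cover exactly these transformations. This underlies Han's description of the Chern character by dimensional reduction~\cite{Han} and Stoffel's extension to orbifolds \cite[\S3]{Stoffel}.

When $d=2$ the torus has to vary, and the problem is to show that the resulting class varies holomorphically. Stolz and Teichner attributed holomorphy to the structure of the moduli of super tori \cite[\S1]{ST11}. Berwick-Evans confirmed this by determining all invariant functions. He computes the group action and its infinitesimal generators, describes the functions on the non-representable space of super lattices, and solves the invariance equations. He then decomposes the solutions by weight and finds their modular transformation laws. The sequel~\cite{BEtorsion} builds on this analysis, and we know of no other approach for general~$M$.

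Our observation is that the picture for the standard circle persists over the whole super moduli space. For a super lattice $\Lambda$, let $\xi_\Lambda$ be the projection from the associated circle or torus to the odd line, divided by the square root of the volume. Then every super translation $g$ satisfies
\begin{equation}\label{eq:key}
\xi_{g\Lambda g^{-1}}(gy)=\xi_\Lambda(g)+\xi_\Lambda(y),\qquad y\in\R^{d|1}.
\end{equation}
So $g$ acts by a translation of the odd line, which is generated by the de~Rham differential, together with a nilpotent displacement of the lattice. For $d=2$ that displacement is antiholomorphic. The cocycle map and its surjectivity can both be read off from this description.

\subsection{Outline of the proof}\label{sec:outline}

We first state the output of the super geometry in ordinary terms. The space $\Lat$ of based lattices, the volume function on it, and vector fields $\partial_1,\dots,\partial_d$ are
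\[
\begin{array}{llll}
d=1: & \Lat=\R_{>0}, & \vol=\ell, & \partial_1=i\,\partial/\partial\ell,\\[3pt]
d=2: & \Lat=\{(\ell_1,\ell_2)\in(\CC^\times)^2\mid \ell_1/\ell_2\in\HH\}, &
\vol=\operatorname{Im}(\ell_1\bar\ell_2), & \partial_j=\partial/\partial\bar\ell_j.
\end{array}
\]
Put $\Spin(1)=\{\pm1\}$ and $\Spin(2)=U(1)$, and let $\SL_d(\Z)$ act on $\Lat$ by change of basis, $\ell\mapsto\ell\gamma$. A \emph{family of forms} is a sum $Z=\sum_pZ^p$, where $Z^p(\ell)\in\Omega^p(M)$ depends smoothly on $\ell\in\Lat$. The differential $\dR$ acts along $M$ only. Call $Z$ \emph{equivariant} if
\begin{equation}\label{eq:equivariant}
Z^p(u^2\ell\gamma)=u^{-p}Z^p(\ell)\qquad\text{for all } u\in\Spin(d),\ \gamma\in\SL_d(\Z).
\end{equation}

A function $F$ on $\cL_0^{d|1}(M)$ restricts to a function on the subspace $\Lat\times\Map(\R^{0|1},M)$, that is, to a family of forms. Let $Z_F$ be this family with its $p$-form part divided by $\vol^{p/2}$. This is the cocycle that \cite{BE} assigns to~$F$.

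\begin{prop}\label{prop}
\leavevmode
\begin{enumerate}
\item[(a)] If $F$ is $\Euc_{d|1}$-invariant, then $Z_F$ is equivariant and closed, and there are families of forms $Y_j$ with $\partial_jZ_F=\dR Y_j$ for $1\le j\le d$.
\item[(b)] Every equivariant closed family $Z$ with $\partial_jZ=0$ for all $j$ equals $Z_F$ for some $\Euc_{d|1}$-invariant function~$F$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm} from Proposition~\ref{prop}]
The restriction maps come directly from the definitions; see the end of~\S\ref{sec:moduli}. It remains to construct the cocycle maps and show that they are onto.

Let $R_p$ be the space of $f\in C^\infty(\Lat)$ with $\partial_jf=0$ and $f(u^2\ell\gamma)=u^{-p}f(\ell)$ for all $j,u,\gamma$. Taking $u=-1$ gives $R_p=0$ for odd~$p$. If $d=1$, then $R_{2k}$ consists of the constants, and we identify it with $\CC\beta^k$. If $d=2$, then any $f\in R_{2k}$ is holomorphic. The function $c\mapsto c^kf(c\ell)$ on $\CC^\times$ is constant on the unit circle, hence constant. So $R_{2k}$ consists of the holomorphic $\SL_2(\Z)$-invariant functions that are homogeneous of degree~$-k$. These are exactly the functions $\ell_2^{-k}h(\ell_1/\ell_2)$ with $h\in\MF_k$. In both cases the target of the cocycle map is therefore
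\[
\bigoplus_p\rH^p(M;R_p)=\bigoplus_p\operatorname{Hom}(\rH_p(M;\Z),R_p).
\]

Let $F$ be invariant and let $C$ be a smooth $p$-cycle in~$M$. The period $\ell\mapsto\int_CZ^p_F(\ell)$ is a smooth function on $\Lat$ that transforms as in~\eqref{eq:equivariant}. By (a) and Stokes' theorem, it depends only on the homology class of $C$ and satisfies
\[
\partial_j\int_CZ_F^p=\int_C\dR Y_j^{p-1}=0.
\]
So the periods of $Z_F^p$ lie in~$R_p$, and they define the class $\mathrm{cocycle}(F)$.

Conversely, the de~Rham theorem (see~\S\ref{sec:conventions}) represents any class in $\rH^p(M;R_p)$ by a closed form $Z$ that is, locally on $M$, a finite sum $\sum_if_i\alpha_i$ of ordinary $p$-forms with coefficients $f_i\in R_p$. Such a $Z$ is an equivariant closed family with $\partial_jZ=0$. By (b), the class is in the image of the cocycle map.
\end{proof}

We close the outline with a comparison to earlier work.

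\begin{rmk}
The definitions and the cocycle $Z_F$ are due to Berwick-Evans. So are the unnormalized projection to the odd line and the idea that conjugating a super lattice by an odd translation forces holomorphy. The factor $\vol^{p/2}$ enters \cite{BE} as a parameterization of functions that helps to solve the invariance equations. For $d=1$ it is the familiar rescaling of a super connection \cite[\S9.1]{BGV}. The description of modular forms as functions of lattices is classical \cite[Ch.~VII, \S2]{Serre}. What we add is the identity~\eqref{eq:key}, which builds the volume factor into the geometry, and the resulting direct proof of Proposition~\ref{prop}. No result of \cite{BE} is used.
\end{rmk}

\begin{rmk}
Up to a change of variables on $\Lat$, the equations $\partial_jZ_F=\dR Y_j$ are the ones in \cite[Propositions~1.4 and~1.5]{BE}. Those propositions go on to classify all invariant functions. The classification is not part of Theorem~\ref{thm}, and we neither use nor reprove it. Part~(a) looks only at lattices with a single odd parameter, and these form an ordinary supermanifold. Part~(b) is proved by writing the function down. Hence we never need the algebra of functions on the space of super lattices, nor the transformation laws of the primitives~$Y_j$.
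\end{rmk}

\subsection{Conventions for supermanifolds and forms}\label{sec:conventions}

As in \cite{BE,ST11}, supermanifolds are the $cs$-manifolds of~\cite{DM}. Functions are complex valued, and the even coordinates of an $S$-point of $\R^{n|k}$ are required to be real only modulo nilpotents. A function on a presheaf $X$ is a natural map $X(S)\to C^\infty(S)$. All formulas below are for $S$-points, and all maps are over~$S$.

In local coordinates $m^1,\dots,m^n$ on $M$, an $S$-point of $\Map(\R^{0|1},M)$ is $\chi(\theta)=m+\theta\psi$, with $m$ even and $\psi$ odd. Substituting $\psi^a$ for $\dR m^a$ identifies forms on $M$ with functions on this supermanifold \cite[\S3]{HKST}. For $c$ even and $\sigma$ odd we have $\chi(c\theta+\sigma)=(m+\sigma\psi)+\theta(c\psi)$. Hence a $p$-form $A$, possibly depending on parameters, satisfies
\begin{equation}\label{eq:affine}
A\big(\chi(c\theta+\sigma)\big)=c^p\big(A(\chi)+\sigma\,\dR A(\chi)\big).
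\end{equation}

We use the de~Rham theorem in the following form. For any complex vector space $R$, every homomorphism $\rH_p(M;\Z)\to R$ is given by integrating a closed section of the sheaf $\Omega^p\otimes_\CC R$. The usual proof \cite[Ch.~5]{Warner} applies, since integration is a map from the fine resolution $\Omega^\bullet\otimes_\CC R$ of the constant sheaf $R$ to the fine resolution by smooth singular cochains.

\section{A map from super circles and super tori to the odd line}

This section proves Proposition~\ref{prop}. We begin with the definitions from \cite[\S2.1--2.2, \S3.1--3.2]{BE}, in a notation that covers both values of~$d$.

\subsection{The moduli space of super circles and tori in $M$}\label{sec:moduli}

Let $e\in\CC^d$ be $i$ when $d=1$ and the column vector $\frac12(1,i)^{T}$ when $d=2$. The group $\E^{d|1}$ of \emph{super translations} is $\R^{d|1}$ with the product
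\begin{equation}\label{eq:product}
(x,\theta)\cdot(x',\theta')=(x+x'+\theta\theta'e,\ \theta+\theta').
\end{equation}
For $d=2$, put $z=x_1+ix_2$ and $\bar z=x_1-ix_2$. Then the term $\theta\theta'e$ adds $\theta\theta'$ to $\bar z$ and does not affect~$z$. An element $u\in\Spin(d)$ acts on $\E^{d|1}$ by $(x,\theta)\mapsto(u^2x,u^{-1}\theta)$, where for $d=2$ we write $u^2x$ for the rotation $(z,\bar z)\mapsto(u^2z,u^{-2}\bar z)$. Super Euclidean geometry is modeled on the left action of $\E^{d|1}\rtimes\Spin(d)$ on~$\R^{d|1}$. Set
\[
\Euc_{d|1}:=(\E^{d|1}\rtimes\Spin(d))\times\SL_d(\Z).
\]

\begin{defn}
A \emph{super lattice} $\Lambda=(\ell,\lambda)\in\cM^{d|1}(S)$ consists of $d$ commuting elements $(\ell_j,\lambda_j)\in\E^{d|1}(S)$ with $\ell=(\ell_1,\dots,\ell_d)\in\Lat(S)$. They generate a left $\Z^d$-action on $S\times\R^{d|1}$, whose quotient is the family $T_\Lambda$ of super circles or super tori.
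\end{defn}

We regard $\ell$ as an invertible $d\times d$ matrix with columns $\ell_j$, and $\lambda$ as a row vector. Then $\vol=(-1)^{d-1}\det\ell$, and $\partial_j$ is differentiation in the $j$th column along~$e$. By~\eqref{eq:product}, the generators commute exactly when
\begin{equation}\label{eq:commute}
\lambda_j\lambda_k=0\qquad\text{for all }j,k.
\end{equation}
Thus $t\mapsto(\ell t,\lambda t)$ is a homomorphism $\R^d\to\E^{d|1}$, and the map
\[
h_\Lambda(t,\theta):=(\ell t,\lambda t)\cdot(0,\theta)=\big(\ell t+(\lambda t)\theta e,\ \lambda t+\theta\big)
\]
intertwines the standard $\Z^d$-action with the action of~$\Lambda$. It is invertible, because it is so modulo the nilpotents~$\lambda_j$. It therefore identifies $S\times\R^{d|1}/\Z^d$ with~$T_\Lambda$.

\begin{defn}\label{defn:L0}
Let $\cL_0^{d|1}(M):=\cM^{d|1}\times\Map(\R^{0|1},M)$. An $S$-point $(\Lambda,\varphi)$ stands for $T_\Lambda$ together with the map $\Phi\colon T_\Lambda\to M$ given by $\Phi(h_\Lambda(t,\theta))=\varphi(\theta)$. An element $g\in\E^{d|1}\rtimes\Spin(d)$ sends $(\Lambda,\Phi)$ to $(g\Lambda g^{-1},\Phi\circ g^{-1})$. The group $\SL_d(\Z)$ acts through the changes of generators $\Lambda\mapsto\Lambda\gamma=(\ell\gamma,\lambda\gamma)$, leaving $T_\Lambda$ and $\Phi$ unchanged.
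\end{defn}

Formulas \eqref{eq:translate} and~\eqref{eq:rotate} below confirm that these operations preserve $\cL_0^{d|1}(M)$.

We need one property of field theories. An object of $d|1\EFT(M)$ assigns a function on $S$ to each $S$-family of closed super Euclidean manifolds with a map to~$M$. This function is compatible with base change and is unchanged by isometries over~$M$ \cite[Definition~4.13 and the discussion preceding it]{ST11}. The deck transformations of $S\times\R^{d|1}\to T_\Lambda$ are super translations, so $(T_\Lambda,\Phi)$ is such a family. Each $g$ descends to an isometry $T_\Lambda\to T_{g\Lambda g^{-1}}$ that carries $\Phi$ to $\Phi\circ g^{-1}$, and $\SL_d(\Z)$ does not change the family. Evaluation on $(T_\Lambda,\Phi)$ therefore defines the map
\[
\mathrm{restr}\colon d|1\EFT(M)\to C^\infty(\cL_0^{d|1}(M))^{\Euc_{d|1}}.
\]

\subsection{The action of isometries on the normalized odd coordinate}

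For a super lattice $\Lambda=(\ell,\lambda)$, define
\[
\xi_\Lambda(x,\theta):=\vol^{-1/2}\,(\theta-\lambda\ell^{-1}x).
\]

\begin{lem}\label{lem}
We have $\xi_\Lambda(h_\Lambda(t,\theta))=\vol^{-1/2}\theta$. For $g\in\E^{d|1}$, $u\in\Spin(d)$, $\gamma\in\SL_d(\Z)$ and $y\in\R^{d|1}$,
\[
\xi_{g\Lambda g^{-1}}(gy)=\xi_\Lambda(g)+\xi_\Lambda(y),\qquad
\xi_{u\Lambda u^{-1}}(uy)=u^{-1}\xi_\Lambda(y),\qquad
\xi_{\Lambda\gamma}=\xi_\Lambda.
\]
\end{lem}

\begin{proof}
Put $\nu=\lambda\ell^{-1}$, an odd row vector, and $\kappa=\nu e$, an odd scalar. By~\eqref{eq:commute}, any product with two factors taken from $\lambda$, $\nu$, $\kappa$ vanishes. The first claim follows, as
\[
\vol^{1/2}\,\xi_\Lambda(h_\Lambda(t,\theta))=\lambda t+\theta-\lambda t-\kappa(\lambda t)\theta=\theta.
\]
The claims for $u$ and $\gamma$ follow by substituting $u\Lambda u^{-1}=(u^2\ell,u^{-1}\lambda)$ and $\Lambda\gamma=(\ell\gamma,\lambda\gamma)$, which have the same volume as~$\Lambda$.

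Now let $g=(w,\eta)$ and $y=(x,\theta)$. By~\eqref{eq:product} we have $gyg^{-1}=(x+2\eta\theta e,\theta)$. Hence $g\Lambda g^{-1}=(\ell',\lambda)$, where
\[
\ell'=\ell+2\eta\,e\lambda=(1+2\eta\,e\nu)\,\ell.
\]
Since $\nu\ell'=\lambda$, conjugation does not change~$\nu$. Since $\eta^2=0$ and the matrix $e\nu$ has trace~$\kappa$, it multiplies $\vol$ by $1+2\eta\kappa$, and so multiplies $\vol^{-1/2}$ by $1-\eta\kappa$. With $gy=(w+x+\eta\theta e,\eta+\theta)$, we obtain
\begin{align*}
\xi_{g\Lambda g^{-1}}(gy)
&=\vol^{-1/2}(1-\eta\kappa)\big[\eta+\theta-\nu w-\nu x+\eta\kappa\theta\big]\\
&=\vol^{-1/2}\big[(\eta-\nu w)+(\theta-\nu x)\big]=\xi_\Lambda(g)+\xi_\Lambda(y).
\end{align*}
The second equality holds because $\eta\kappa$ annihilates every term in the first bracket except~$\theta$.
\end{proof}

From now on we label the points of $\cL_0^{d|1}(M)$ by $(\ell,\lambda,\chi)$, where $\chi(\theta):=\varphi(\vol^{1/2}\theta)$. The first claim of Lemma~\ref{lem} says that $\Phi=\chi\circ\xi_\Lambda$. The other three then show that $g=(w,\eta)\in\E^{d|1}$ and $(u,\gamma)\in\Spin(d)\times\SL_d(\Z)$ act, respectively, by
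\begin{align}
(\ell,\lambda,\chi)&\mapsto\big(\ell+2\eta\,e\lambda,\ \lambda,\ \chi(\theta-\sigma)\big),
\qquad\sigma:=\xi_\Lambda(g),\label{eq:translate}\\
(\ell,\lambda,\chi)&\mapsto\big(u^2\ell\gamma,\ u^{-1}\lambda\gamma,\ \chi(u\theta)\big).\label{eq:rotate}
\end{align}

\subsection{The proof of Proposition~\ref{prop}}

A family of forms is the same as a function $A(\ell,\chi)$ on $\Lat\times\Map(\R^{0|1},M)$. By~\eqref{eq:affine} we have $A^p(\ell,\chi)=\vol^{p/2}A^p(\ell,\varphi)$. So in the new coordinates the definition of $Z_F$ reads
\[
Z_F(\ell,\chi)=F(\ell,0,\chi).
\]
Again by~\eqref{eq:affine}, a family $A$ is invariant under~\eqref{eq:rotate} exactly when it is equivariant. Under~\eqref{eq:translate}, Taylor's formula and~\eqref{eq:affine} give
\begin{equation}\label{eq:taylor}
A\big(\ell+2\eta\,e\lambda,\ \chi(\theta-\sigma)\big)
=\Big(A+2\eta\sum_j\lambda_j\,\partial_jA-\sigma\,\dR A\Big)(\ell,\chi).
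\end{equation}
There are no further terms, because $\eta^2=0$ and, by~\eqref{eq:commute}, $\sigma\eta\lambda_j=0$.

\begin{proof}[Proof of (a)]
Write $Z=Z_F$. The action~\eqref{eq:rotate} preserves the locus $\lambda=0$, so $Z$ is equivariant. Fix $j$, and restrict $F$ to the locus where $\lambda_k=0$ for $k\ne j$. Condition~\eqref{eq:commute} is automatic there, so this locus is the supermanifold $\Lat\times\R^{0|1}\times\Map(\R^{0|1},M)$, with coordinate $\lambda_j$ on the middle factor. On it we can expand
\[
F=Z+\lambda_jW_j
\]
for a family of forms~$W_j$. The locus is preserved by~\eqref{eq:translate}. Take $g=(0,\eta)$ with $\eta$ an independent odd parameter, so that $\sigma=\vol^{-1/2}\eta$. Applying~\eqref{eq:taylor} to $Z$ and $W_j$, the invariance of $F$ becomes
\[
0=2\eta\lambda_j\,\partial_jZ-\sigma\,\dR Z-\lambda_j\sigma\,\dR W_j
=-\eta\,\vol^{-1/2}\,\dR Z+\eta\lambda_j\big(2\partial_jZ+\vol^{-1/2}\,\dR W_j\big).
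\]
The coefficients of $\eta$ and $\eta\lambda_j$ vanish separately. Hence $\dR Z=0$ and $\partial_jZ=\dR Y_j$, where $Y_j=-\frac12\vol^{-1/2}W_j$.
\end{proof}

\begin{proof}[Proof of (b)]
Put $F(\ell,\lambda,\chi):=Z(\ell,\chi)$, so that $Z_F=Z$. This function is invariant under~\eqref{eq:rotate} because $Z$ is equivariant. It is invariant under~\eqref{eq:translate} by~\eqref{eq:taylor}, because $\partial_jZ=0$ and $\dR Z=0$. These transformations generate the action of $\Euc_{d|1}$.
\end{proof}

This completes the proof of Proposition~\ref{prop}, and with it the proof of Theorem~\ref{thm}.

\end{document}
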